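\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\poly}{poly}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\infec}{\mathit{inf}}
\newcommand{\mininfprob}{\textsc{MinInfEdge}}
\newcommand{\mininfprobnode}{\textsc{MinInfNode}}

\begin{document}

\title{Controlling Epidemic Spread by Reweighting Short Paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The \mininfprob{} problem asks which edges of a contact network to remove, within a budget $B$, in order to minimize the expected size of an SIR outbreak. Babay, Dinitz, Srinivasan, Tsepenekas and Vullikanti showed that one can come within a factor $1+\epsilon$ of the optimum at cost $O(\epsilon^{-1}\log n)\,B$, provided that the percolated network has polynomially many paths in expectation. Their proof uses a sample average approximation of a linear program with exponentially many constraints. We give a one-page proof of their main theorem, with a slightly better failure probability, that uses no linear program, no uniform convergence and no Chernoff bound. Our algorithm repeatedly simulates an outbreak and raises the weights along a short path to a random vertex. A deterministic doubling argument bounds how often such a path is found, and the rest is linearity of expectation and Markov's inequality.
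\end{abstract}

\section{Introduction}\label{sec:intro}

Measures against an epidemic must be chosen before anyone knows which contacts will transmit the disease. In the SIR model on a network, every edge transmits independently with a given probability, and the outbreak consists of the vertices that transmitting edges join to the source. Social distancing removes edges and vaccination removes vertices. Spending a limited budget on these interventions leads to the problems \mininfprob{} and \mininfprobnode{}.

Babay et al.~\cite{BDSTV} gave a bicriteria approximation for both problems, whose quality depends on the expected number of paths of transmitting edges. They draw a large sample of outbreaks, solve a linear program (LP) over the sample by the ellipsoid method, and round the solution at random. They then show that the sample is accurate for every edge set at once. In this paper we replace both the LP and the accuracy argument by a single counting argument.

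\subsection{Formal Problem Definition}\label{sec:def}

The input is a graph $G=(V,E)$ with $n$ vertices and $m$ edges, a source $s\in V$, and a budget $B$. Each edge $e$ has a cost $c_e\ge0$ and a transmission probability $p_e$. The random subgraph $G(\vec p)=(V,E(\vec p))$ keeps each edge $e$ independently with probability $p_e$. For $F\subseteq E$, let $c(F)=\sum_{e\in F}c_e$, let $\infec(V,E(\vec p)\setminus F,s)$ be the number of vertices reachable from $s$ once $F$ is removed from $G(\vec p)$, and write
\[
\mu(F)=\E_{G(\vec p)}\big[\infec(V,E(\vec p)\setminus F,s)\big].
\]

\paragraph{The \mininfprob{} Problem:} Minimize $\mu(F)$ subject to $c(F)\le B$. We fix an optimal set $F^*$ and put $\OPT=\mu(F^*)$. The source is always infected, so $\OPT\ge1$. We assume $n,m\ge2$ and $B>0$, since in the remaining cases an optimal solution is immediate. (For $B=0$, remove all edges of cost zero.)

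\paragraph{Random Networks:} The network $G$ may itself be drawn from an arbitrary distribution, such as the Chung--Lu model, and is then shown to the algorithm. All paths in this paper are simple. Let $\Gamma_G$ be the expected number of paths in $G(\vec p)$ for a given $G$, and let $\Gamma=\E[\Gamma_G]$.

\subsection{Contributions and Outline}

As in \cite{BDSTV}, we distinguish the randomness of the network (Type~1), of the algorithm's own choices (Type~2), and of the percolation, whether simulated or real (Type~3). Logarithms are natural unless a base is shown. We take $\epsilon\le1$, since a larger constant can be replaced by $1$.

\begin{theorem}\label{thm:main}
For any constants $\epsilon\in(0,1]$ and $\gamma>1$, a polynomial-time randomized algorithm computes a set $F_0\subseteq E$ such that:
\begin{itemize}
\item with probability at least $1-n^{-\gamma}$, over Type~2 randomness alone, $c(F_0)\le O(\frac{\gamma}{\epsilon})\log n\cdot B$;
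\item there is an event $\mathcal A$ with $\Pr[\mathcal A]\ge 1-\frac{8\Gamma}{\epsilon n^{\gamma}}$ and $\E[\infec(V,E(\vec p)\setminus F_0,s)\mid\mathcal A]\le(1+\epsilon)\OPT$.
\end{itemize}
More precisely, every network $G$ satisfies
\begin{equation}\label{eq:main}
\E[\mu(F_0)\mid G]\;\le\;\Big(1+\frac{7\epsilon}{8}\Big)\OPT+\frac{\Gamma_G}{n^{\gamma}},
\end{equation}
and $\mathcal A$ is the event $\Gamma_G\le\epsilon n^\gamma/8$.
\end{theorem}

This is Theorem~1.1 of \cite{BDSTV}, where the bound on $\Pr[\mathcal A]$ is the weaker $1-O(\frac1{n^2})-O(\frac{\Gamma\log n}{\epsilon^2n^\gamma})$. When $G$ is random, $\OPT$ depends on $G$, and the second item holds separately for each $G$ in $\mathcal A$.\footnote{One may instead read $\OPT$ as its mean over $G$. If $\Gamma\le\epsilon n^\gamma/8$, averaging \eqref{eq:main} gives the second item with $\mathcal A$ the whole probability space. Otherwise the stated bound on $\Pr[\mathcal A]$ is negative and the item is vacuous.} Averaging \eqref{eq:main} over $G$ and using $\OPT\ge1$ recovers their Corollary~1.2 as well.

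\begin{corollary}
If $\Gamma\le\poly(n)$ and the constant $\gamma$ is large enough, then $\E[\infec(V,E(\vec p)\setminus F_0,s)]\le(1+\epsilon)\,\E[\OPT]$, with expectations over all three types of randomness.
\end{corollary}

Section~\ref{sec:reweight} contains the entire proof of Theorem~\ref{thm:main}, and it relies on no outside result. Two observations make it short. First, the LP of \cite{BDSTV} has to decide which vertices to give up in each sample, whereas our algorithm never decides this. An update spent on a vertex that $F^*$ also fails to protect does little harm, and every other update doubles a potential. Second, each simulation is independent of the solution tested on it, so no estimate has to hold for all $2^m$ edge sets.

The remaining parts are complements that the proof does not use. Section~\ref{sec:whp} makes the bound on $\mu(F_0)$ hold with high probability, and Appendix~\ref{sec:vacc} treats \mininfprobnode{}. Our algorithm differs from that of \cite{BDSTV}, so Appendix~\ref{sec:saa} checks that Theorem~\ref{thm:main} also holds for the output of theirs.

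\subsection{Further Related Work}

The case where all $p_e=1$ admits constant-factor bicriteria approximations \cite{HKPS}. For stochastic spread, sample average approximation (SAA) was combined with LP rounding by Sambaturu et al.~\cite{SAPVV} and then in \cite{BDSTV}. The algorithm closest to ours is in \cite{SMHKV}, where multiplicative weights are used to solve the sampled LP approximately; we do not form that LP at all. More recent work considers imperfect vaccines \cite{leaky} and data-dependent guarantees for vertex blocking \cite{Chen}.

The ingredients of our proof are known, and our contribution is to see that together they give Theorem~\ref{thm:main}. Comparing the growth of the total weight with the growth of the weights in an optimal solution is the argument behind Littlestone's Winnow algorithm \cite{Lit}, including its versions that tolerate errors \cite{AW}. It also underlies the reweighting algorithms of Clarkson \cite{Cla} and of Br\"onnimann and Goodrich \cite{BG}. Our cost-dependent update, normalization and potential are close to those used by Gupta, Kehne and Levin \cite{GKL} for random-order set cover. Returning a random iterate is a standard online-to-batch conversion \cite{HW}. Independent rounding \cite{RT} with a union bound over long paths is taken from \cite{BDSTV}.

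\section{A Reweighting Algorithm for Arbitrary Networks}\label{sec:reweight}

Fix $G$ and let $\delta=\epsilon/8$. We work with the shifted costs $a_e=1+mc_e/B$, which satisfy
\[
a_e\ge1\qquad\text{and}\qquad\sum_{e\in F^*}a_e\le 2m .
\]
The algorithm keeps a \emph{weight} $w_e$ on each edge, initially $1$. With $W=\sum_{e}w_e$, the weights define the \emph{lengths}
\[
x_e=\frac{m}{a_e}\cdot\frac{w_e}{W}.
\]
Since $mc_e/a_e\le B$, we always have $\sum_e c_ex_e\le B$. A path $P$ is \emph{short} if $x(P)=\sum_{e\in P}x_e\le\delta$, and \emph{long} otherwise. The path with no edges is short.

Let $T=\lceil \frac{2nm}{\delta}\log_2m\rceil$, $\lambda=\lceil\frac{2\gamma}{\delta}\log n\rceil$ and $R=\lceil\gamma\log_2n\rceil$. The algorithm has three steps.
\begin{enumerate}
\item For $t=1,\dots,T$, let $x^t$ be the current lengths, and independently draw $H_t\sim G(\vec p)$ and a uniform vertex $v_t$. If $H_t$ contains a short path from $s$ to $v_t$, perform an \emph{update}: choose one such path and multiply $w_e$ by $1+1/a_e$ for each edge $e$ on it.
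\item Let $x=x^\tau$, where $\tau$ is uniform in $\{1,\dots,T\}$.
\item Draw $R$ independent edge sets, each containing every edge $e$ independently with probability $\min\{1,\lambda x_e\}$. Return the cheapest one as $F_0$.
\end{enumerate}
Each round of Step~1 is one shortest-path computation, and each weight is a product of at most $T$ factors, so the running time is polynomial.

Let $\nu(x)$ be the expected number of vertices that $G(\vec p)$ joins to $s$ by a path that is short under $x$.

\begin{lemma}\label{lem:short}
$\E[\nu(x^\tau)]\le(1+7\delta)\OPT$.
\end{lemma}

\begin{proof}
Let $M$ be the number of updates, and let $M^*$ be the number of rounds in which $v_t$ is reachable from $s$ in $H_t\setminus F^*$.

An update along $P$ increases $W$ by $\sum_{e\in P}w_e/a_e=Wx(P)/m\le W\delta/m$. Hence $W\le m\exp(\delta M/m)$ at the end. On the other hand, at least $M-M^*$ updates use a path through some edge $e\in F^*$. Each of these at least doubles $\prod_{f\in F^*}w_f^{a_f}$, because $(1+1/a_e)^{a_e}\ge2$ by Bernoulli's inequality. This product starts at $1$ and never decreases, so at the end
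\[
2^{M-M^*}\;\le\;\prod_{f\in F^*}w_f^{a_f}\;\le\;W^{2m}\;\le\;m^{2m}\exp(2\delta M)\;\le\;m^{2m}\,2^{3\delta M}.
\]
Taking logarithms, every run satisfies
\begin{equation}\label{eq:count}
(1-3\delta)M\;\le\;M^*+2m\log_2m\;\le\;M^*+\delta T/n .
\end{equation}

The pair $(H_t,v_t)$ is independent of $x^t$. So round $t$ contributes to $M$ with probability $\E[\nu(x^t)]/n$, and to $M^*$ with probability $\OPT/n$. Taking expectations in \eqref{eq:count} and dividing by $T/n$ gives
\[
(1-3\delta)\,\E[\nu(x^\tau)]\;\le\;\OPT+\delta\;\le\;(1+\delta)\OPT .
\]
The lemma follows because $1+\delta\le(1-3\delta)(1+7\delta)$ for $\delta\le1/8$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition on Steps~1 and~2. Each set drawn in Step~3 has expected cost at most $\lambda\sum_ec_ex_e\le\lambda B$. By Markov's inequality, all $R$ of them cost more than $2\lambda B$ with probability at most $2^{-R}\le n^{-\gamma}$. This proves the first item.

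A given set misses a given long path $P$ with probability $\prod_{e\in P}\max\{0,1-\lambda x_e\}\le\exp(-\lambda\delta)\le n^{-2\gamma}$. So $F_0$ misses $P$ with probability at most $Rn^{-2\gamma}\le n^{-\gamma}$. Now consider the real outbreak $G(\vec p)$, which is independent of the algorithm. Every infected vertex is reached from $s$ in $G(\vec p)$ either by a short path or by a long path that $F_0$ misses. The expected number of infections is therefore at most $\nu(x)+\Gamma_Gn^{-\gamma}$. Averaging over Steps~1 and~2 and applying Lemma~\ref{lem:short} gives \eqref{eq:main}.

Finally, on the event $\mathcal A=\{\Gamma_G\le\delta n^\gamma\}$, the right side of \eqref{eq:main} is at most $(1+7\delta)\OPT+\delta\le(1+\epsilon)\OPT$. Markov's inequality over the choice of $G$ gives $\Pr[\mathcal A]\ge1-\Gamma/(\delta n^\gamma)$.
\end{proof}

\section{From Expectation to High Probability}\label{sec:whp}

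The argument in \cite{BDSTV} also shows that the computed set is good with high probability, which is more than their theorem states. We obtain this form by the usual device of repeating and testing.

\begin{corollary}
For any constants $\epsilon\in(0,1]$ and $\gamma>1$, a polynomial-time algorithm computes a set $F_0$ such that $c(F_0)\le O(\frac\gamma\epsilon)\log n\cdot B$ with probability $1-O(n^{-\gamma})$, and $\mu(F_0)\le(1+\epsilon)\OPT$ with probability at least $1-\frac{2}{n^2}-\frac{32\Gamma}{\epsilon n^\gamma}$.
\end{corollary}

\begin{proof}
Let $\eta=\epsilon/4$. Run the algorithm $L=\lceil6\eta^{-1}\log n\rceil$ times with parameters $\eta$ and $\gamma+1$. Estimate $\mu$ for each output by averaging $N=\lceil Ln^4/\eta^2\rceil$ fresh simulations, and return the output with the least estimate. All outputs meet the cost bound except with probability $Ln^{-\gamma-1}=O(n^{-\gamma})$.

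Fix $G$ with $\Gamma_G\le\eta n^\gamma/8$, a condition that fails with probability at most $32\Gamma/(\epsilon n^\gamma)$. By \eqref{eq:main} and Markov's inequality, each output has $\mu\le(1+2\eta)\OPT$ with probability at least $1-\frac{1+\eta}{1+2\eta}\ge\eta/3$. So some output does, except with probability $\exp(-L\eta/3)\le n^{-2}$. Each estimate has variance at most $n^2/N$. By Chebyshev's inequality, all $L$ estimates are within $\eta$ of the truth except with probability $Ln^2/(N\eta^2)\le n^{-2}$. Outside these events, $\mu(F_0)\le(1+2\eta)\OPT+2\eta\le(1+\epsilon)\OPT$.
\end{proof}

\section{Conclusions and Future Work}

The main theorem of \cite{BDSTV} follows from the deterministic inequality \eqref{eq:count} and a first-moment bound on long paths. The parameter $\Gamma$ enters only through the rounding, since Lemma~\ref{lem:short} holds for every network. It would be interesting to know whether a correlated rounding of the same lengths can remove the dependence on $\Gamma$ while exceeding the budget by only a polylogarithmic factor.

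\appendix

\section{The \mininfprobnode{} Problem}\label{sec:vacc}

Here $F$ is a set of vertices other than $s$, and a path from $s$ survives exactly when it contains no vertex of $F$. Place the costs, weights and lengths on $V\setminus\{s\}$, replace $m$ by $n-1$, and identify each path from $s$ with the set of its other vertices. Sections~\ref{sec:reweight} and~\ref{sec:whp} then apply word for word, so all our results hold for \mininfprobnode{}, even with arbitrary vertex costs.

\section{The Output of the SAA Algorithm}\label{sec:saa}

This appendix is for readers who take Theorem~1.1 of \cite{BDSTV} to be a statement about their particular algorithm. It condenses their route, including their union over all edge sets, and is independent of Section~\ref{sec:reweight}.

Run with accuracy $\delta=\epsilon/8$, their algorithm draws $N\ge 3n\delta^{-2}\log(n^22^{m+1})$ samples $H_j\sim G(\vec p)$. It minimizes $\frac1N\sum_{j,v}(1-y_{vj})$ over vectors $x,y$ with entries in $[0,1]$, subject to $\sum_ec_ex_e\le B$, to $x_e=0$ whenever $c_e>B$, and to $x(P)\ge y_{vj}$ for every $s$--$v$ path $P$ in $H_j$. It then puts each edge $e$ in $F_0$ independently with probability $\min\{1,\kappa x_e\}$, where $\kappa=(\gamma+5)\delta^{-1}\log n$.

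\begin{lemma}
This set $F_0$ satisfies all conclusions of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Fix $G$. Given $x$, the inequality $\exp(z)\le1+2z$ on $[0,1]$ yields $\E[\exp(c(F_0)/B)]\le\exp(2\kappa)$. Hence $c(F_0)>3\kappa B$ with probability at most $\exp(-\kappa)\le n^{-\gamma}$.

Let $h(F)$ be the average, over the $N$ samples, of the number of infections when $F$ is removed. The LP value is at most $h(F^*)$, so at most $Nh(F^*)/(1-\delta)$ pairs $(v,j)$ have $y_{vj}<\delta$. For the other pairs, $F_0$ misses each $s$--$v$ path in $H_j$ with probability at most $\exp(-\kappa\delta)=n^{-\gamma-5}$. Therefore
\[
\E[h(F_0)]\le\frac{\OPT}{1-\delta}+\Gamma_Gn^{-\gamma-5}.
\]

By convexity, a random variable $Z\in[0,1]$ satisfies $\E[\exp(-\delta Z)]\le\exp(-\delta(1-\delta)\E[Z])$. Apply this to the infected fraction of each sample. For every fixed $F$, the variable $D(F)=\frac{\delta N}{n}\big((1-\delta)\mu(F)-h(F)\big)$ then has $\E[\exp D(F)]\le1$. Jensen's inequality gives $\exp(\E[D(F_0)])\le\sum_{F\subseteq E}\E[\exp D(F)]\le2^m$, and so
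\[
(1-\delta)\,\E[\mu(F_0)]\le\E[h(F_0)]+\frac{nm\log2}{\delta N}\le\E[h(F_0)]+\frac\delta3 .
\]
Since $(1-\delta)^{-2}\le1+3\delta$ and $\OPT\ge1$, the two displays give $\E[\mu(F_0)]\le(1+4\delta)\OPT+\Gamma_Gn^{-\gamma}$. This implies \eqref{eq:main}, and Markov's inequality for $\Gamma_G$ gives the second item.
\end{proof}

\end{document}
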